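\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{defi}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{exa}{Example}

\newcommand{\F}{\mathbb{F}_2}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ket}[1]{|#1\rangle}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Quantum Error Correcting Codes\\ Beyond Boolean Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Quantum codes built from Boolean functions, also called codeword stabilized codes, include all additive codes and the familiar non-additive codes that improve on them. We prove that this family can fail completely on Pauli noise for which good exact codes exist. There is a set of Pauli errors on $n$ qubits that is detected by a code with $n-O(\log n)$ logical qubits, but by no Boolean function code with even one. There is a set that is corrected by a non-degenerate code of rate arbitrarily close to $1/2$, but by no such Boolean function code, and the constant $1/2$ is best possible. For erasures of the two qubits on an edge of an explicit graph, $O(\log\log n)$ redundant qubits suffice, while Boolean function codes need $\Omega(\log n)$ per channel use at every block length. The main construction replaces the stabilizer group by an arbitrary probability distribution on Pauli operators.
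\end{abstract}

\section{Introduction}

An additive quantum code is a joint eigenspace of commuting Pauli operators \cite{CRSS}, \cite{Got}. Rains \emph{et al.} \cite{RHSS} found that a sum of such eigenspaces can be larger than every additive code of the same length and distance, and Grassl and Beth \cite{GB} studied these sums in general. Aggarwal and Calderbank \cite{AC} selected the summands by a Boolean function, which gave a single design method for additive and non-additive codes. Cross \emph{et al.} \cite{CSSZ} developed the codeword stabilized (CWS) construction, which allows degeneracy and an arbitrary set of Pauli errors; Chuang \emph{et al.} \cite{CCSSZ} compare the two descriptions. The non-additive codes of \cite{SSW}, \cite{YCO} and \cite{GR} all belong to this family, whose members we call \emph{Boolean function codes}.

The method turns the search for a quantum code into a classical problem, and it is natural to ask how much is lost in doing so. Codes have been found by other means \cite{PR}, \cite{Cao}. However, we know of no earlier proof that, for Pauli noise, general codes can have an unbounded advantage over all Boolean function codes.

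We show that the loss can be total. In the following statements the competing Boolean function codes may be non-additive and degenerate, and have any dimension $M\ge2$.
\begin{enumerate}
\item Some set of Pauli errors is detected by a code with $n-O(\log n)$ logical qubits, and by no Boolean function code (Theorem~\ref{thm:detect}).
\item Some set of Pauli errors is corrected by a non-degenerate code with at least $(1/2-\epsilon)n$ logical qubits, and by no Boolean function code (Theorem~\ref{thm:correct}). The code is within $O(\log n)$ qubits of the Hamming bound. The constant $1/2$ cannot be raised.
\item The gap persists for erasures, where no basis is preferred. For erasures of two qubits the redundancies can differ exponentially, at every block length (Theorem~\ref{thm:graph}). For larger erasures there may again be no Boolean function code at all (Theorem~\ref{thm:erase}).
\end{enumerate}
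All our codes are exact and use no shared entanglement, and every auxiliary qubit is counted in $n$. The error sets are constructed for the purpose. We do not settle whether such a gap occurs for the set of all errors of weight less than $d$.

Several ideas come from elsewhere. The gap behind Theorems~\ref{thm:detect}--\ref{thm:graph} is the one between orthogonal representations and colourings of a graph. It was exploited in communication complexity by Buhrman, Cleve and Wigderson \cite{BCW}, and for the entanglement-assisted transmission of classical messages in \cite{LMMOR}, \cite{BBG}. Averaging over Pauli operators is familiar from encryption \cite{AMTW} and decoupling \cite{RW}, and Fujiwara \cite{Fuj} used reliable auxiliary qubits to import classical linear codes. Theorem~\ref{thm:erase} adapts a cryptographic protocol of Liu, Vaikuntanathan and Wee \cite{LVW}.

Sections II and III give definitions and the properties of Boolean function codes that we need. Section IV describes the construction, and Section V supplies the distribution to which it is applied. Detection, correction and erasures are treated in Sections VI, VII and VIII. Section IX extends the bounds to operator quantum error correction.

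\section{The Heisenberg-Weyl Group and Quantum Error Correction}

Logarithms are to base two. For $z=(\alpha,\beta)\in\F^{2n}$, let $E_z$ be the Hermitian operator on $n$ qubits whose $i$th tensor factor is $I$, $X$, $Z$ or $Y$ according as $(\alpha_i,\beta_i)$ is $(0,0)$, $(1,0)$, $(0,1)$ or $(1,1)$. We identify the error $E_z$ with $z$. The product $E_zE_{z'}$ is $E_{z+z'}$ up to a phase, and
\begin{equation}\label{eq:comm}
E_{z'}E_zE_{z'}=(-1)^{z\odot z'}E_z,
\end{equation}
where $z\odot z'=\alpha\cdot\beta'+\alpha'\cdot\beta$ is the symplectic product. We write $S^\perp$ for the symplectic dual of a subspace $S$, and call $S$ \emph{isotropic} if $S\subseteq S^\perp$. In that case $\dim S\le n$, and the joint eigenspaces of the operators $E_z$, $z\in S$, have dimension $2^n/|S|$. These eigenspaces are the \emph{additive codes}.

A \emph{code} is a nonzero subspace $Q\subseteq\mathbb{C}^{2^n}$. We denote its dimension by $M$ and its projection operator by $P$. Its \emph{redundancy} is $r=n-\log M$.

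\begin{defi}[see \cite{KL}]
The code $Q$ \emph{detects} $\cE\subseteq\F^{2n}$ if $PE_zP$ is a multiple of $P$ for every $z\in\cE$. It \emph{corrects} $\cA\subseteq\F^{2n}$ if it detects $\cA+\cA$. It is \emph{non-degenerate} for $\cA$ if $PE_{z+z'}P=0$ for all distinct $z,z'\in\cA$.
\end{defi}

A non-degenerate code satisfies the Hamming bound $M|\cA|\le2^n$, because the spaces $E_zQ$, $z\in\cA$, are orthogonal.

\begin{defi}
Let $\cF$ be a family of sets of qubits. The code $Q$ \emph{corrects the erasures} $\cF$ if it detects every error supported inside a member of $\cF$.
\end{defi}

Equivalently, the encoded state can be recovered from the complement of any member of $\cF$. This property is preserved by arbitrary unitary operators on the individual qubits. Minimum distance $d$ is the case in which $\cF$ consists of all sets of $d-1$ qubits.

\section{Codes from Boolean Functions}

Let $y_1,\dots,y_n$ be a basis of an $n$-dimensional isotropic subspace. For $v\in\F^n$ put
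\[
P_v=\prod_{i=1}^n\tfrac12\bigl(I-(-1)^{v_i}E_{y_i}\bigr).
\]
These are the projections onto the vectors of an orthonormal basis. By \eqref{eq:comm},
\begin{equation}\label{eq:shift}
E_zP_vE_z=P_{v+\sigma(z)},\qquad \sigma(z)=(z\odot y_i)_{i=1}^n .
\end{equation}

\begin{defi}[\cite{AC}, \cite{CSSZ}]
A \emph{Boolean function code} is the image of $P_f=\sum_vf(v)P_v$, for some choice of $y_1,\dots,y_n$ and some nonzero $f:\F^n\to\{0,1\}$.
\end{defi}

The three lemmas of this section are standard, and we include their short proofs.

\begin{lem}\label{lem:dich}
If a Boolean function code $Q$ detects $z$, then either $E_zQ\perp Q$ or $E_z$ acts on $Q$ as a scalar. The vectors $z$ that act as scalars form a subspace $S_Q$ with $|S_Q|\le2^r$.
\end{lem}
\begin{IEEEproof}
If $\sigma(z)\ne0$, then $P_fE_zP_f$ has zero diagonal in the basis above. Being a multiple of $P_f$, it is zero. If $\sigma(z)=0$, then $E_z$ commutes with $P_f$, so $E_zP_f$ is a multiple of $P_f$. Two Pauli operators with a common eigenvector commute. Hence $S_Q$ is isotropic, and $Q$ lies in a joint eigenspace of dimension $2^n/|S_Q|$.
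\end{IEEEproof}

Let $\cS_n$ be the set of isotropic subspaces of $\F^{2n}$ of dimension $n-1$. Counting bases gives
\begin{equation}\label{eq:count}
|\cS_n|\le2^{2n^2}.
\end{equation}
For $S\in\cS_n$, let $\cL(S)=S^\perp\setminus S$ be its set of \emph{logical errors}.

\begin{lem}\label{lem:reduce}
If a Boolean function code with $M\ge2$ detects $\cE$, then $\cE\cap\cL(S)=\emptyset$ for some $S\in\cS_n$.
\end{lem}
\begin{IEEEproof}
Choose $v\ne v'$ with $f(v)=f(v')=1$. The image $Q'$ of $P_v+P_{v'}$ is a subcode, so it detects $\cE$. It is a joint eigenspace of
\[
S=\Bigl\{\sum_i\lambda_iy_i:\lambda\cdot(v+v')=0\Bigr\}\in\cS_n .
\]
For $z\in\cL(S)$ there is $z'\in S^\perp$ with $z\odot z'=1$. The operators $E_z$ and $E_{z'}$ preserve $Q'$ and anticommute. Thus $E_z$ is not a scalar on $Q'$, and $z\notin\cE$.
\end{IEEEproof}

The next statement is a form of the cleaning lemma \cite{BT}.

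\begin{lem}\label{lem:clean}
For every $S\in\cS_n$ and every subspace $U\subseteq\F^{2n}$, at least one of $U$ and $U^\perp$ meets $\cL(S)$.
\end{lem}
\begin{IEEEproof}
If $U\cap S^\perp\subseteq S$, then taking duals gives $S^\perp\subseteq U^\perp+S$. Write any $z\in\cL(S)$ as $u+s$ with $u\in U^\perp$ and $s\in S$. Then $u\in\cL(S)$.
\end{IEEEproof}

\section{Projection-Valued Functions and the Construction of Codes}

In \cite{AC}, errors are detected through the complementary set of $f$, the set of shifts that move its support off itself. We keep this notion, but let the values of the function be projections that need not commute.

\begin{defi}
Let $F$ assign to each $v\in\F^{2k}$ a projection on a finite-dimensional Hilbert space $H$. The \emph{density} of $F$ is the average of $\Tr F(v)/\dim H$, and its \emph{complementary set} is
\[
Cset_F=\{z:F(v)F(v+z)=0\text{ for all }v\}.
\]
\end{defi}

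Boolean functions are the case $\dim H=1$. Assignments of projections to the vertices of a graph are studied in \cite{MR}. The following observation shows that these functions describe every code that sends its errors to orthogonal subspaces, provided that a noiseless register is available.

\begin{thm}\label{thm:univ}
For $\cE\subseteq\F^{2k}$ and $\rho>0$, the following are equivalent.
\begin{enumerate}
\item Some $F$ of density $\rho$ has $\cE\subseteq Cset_F$.
\item For some finite-dimensional $H'$, there is a projection $P$ on $H'\otimes\mathbb{C}^{2^k}$ with $\Tr P=\rho\,2^k\dim H'$ and $P(I\otimes E_z)P=0$ for all $z\in\cE$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Given $P$, take $F(v)=(I\otimes E_v)P(I\otimes E_v)$. Conversely, given $F$, let $\ket\Phi$ be a maximally entangled state of two registers of $k$ qubits, and let $\Pi_v$ project onto $(I\otimes E_v)\ket\Phi$. These $4^k$ projections are mutually orthogonal, and conjugation by $I\otimes E_z$ takes $\Pi_v$ to $\Pi_{v+z}$. Put $H'=H\otimes\mathbb{C}^{2^k}$ and $P=\sum_vF(v)\otimes\Pi_v$. This has the required trace, and
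\[
P(I\otimes E_z)P(I\otimes E_z)=\sum_vF(v)F(v+z)\otimes\Pi_v ,
\]
which vanishes for $z\in Cset_F$.
\end{IEEEproof}

To do without a noiseless register, we need the register to be very small. The next construction achieves this.

\begin{defi}
For a probability distribution $\mu$ on $\F^{2k}$, let
\[
\hat\mu(z)=\sum_u\mu(u)(-1)^{u\odot z},\qquad Z_\mu=\{z:\hat\mu(z)=0\}.
\]
\end{defi}

\begin{thm}\label{thm:key}
If $\mu$ is supported on at most $2^a$ points, there is a code $Q_\mu$ of dimension $2^k$, on $a$ \emph{key} qubits and $k$ \emph{data} qubits, such that $P(I\otimes E_z)P=0$ for every $z\in Z_\mu$.
\end{thm}
\begin{IEEEproof}
Assign orthonormal key states $\ket u$ to the points of the support, and let $Q_\mu$ be the image of
\[
W\ket\psi=\sum_u\sqrt{\mu(u)}\,\ket u\otimes E_u\ket\psi .
\]
By \eqref{eq:comm},
\[
W^\dagger(I\otimes E_z)W=\sum_u\mu(u)E_uE_zE_u=\hat\mu(z)E_z .
\]
The case $z=0$ shows that $W$ is an isometry, so $P=WW^\dagger$. The case $z\in Z_\mu$ gives the claim.
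\end{IEEEproof}

The same error set is described by a function $F$ of rank one: if $F(v)$ projects onto $\sum_u\sqrt{\mu(u)}(-1)^{u\odot v}\ket u$, then $Cset_F=Z_\mu$.

\begin{exa}
If $\mu$ is uniform on an isotropic subspace $S$, then $Z_\mu$ is the complement of $S^\perp$. These are the errors with nonzero syndrome for the additive code of $S$.
\end{exa}

\begin{exa}\label{ex:weight}
Let $\pi:\F^{2k}\to\F^N$ be linear, with coordinates $\pi(z)_i=u_i\odot z$, and let $j\ge N/2$. Give mass $1/(2j)$ to each of $u_1,\dots,u_N$, and the remaining mass to $0$. Writing $|\cdot|$ for Hamming weight, we get
\[
\hat\mu(z)=1-\frac N{2j}+\frac{N-2|\pi(z)|}{2j}=1-\frac{|\pi(z)|}{j}.
\]
So $\lceil\log(N+1)\rceil$ key qubits detect every data error that violates exactly $j$ out of $N$ given parity checks.
\end{exa}

\section{A Distribution Whose Zeros Meet Every Large Affine Subspace}

We use the following case of the two-family theorem of Frankl and R\"odl.

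\begin{lem}[\cite{FR}]\label{lem:FR}
There is $\epsilon_0>0$ such that the following holds for all large $N$. If $l$ is an integer with $N/8\le l\le3N/8$, and $\cG_1,\cG_2$ are families of subsets of an $N$-set with $|G_1\cap G_2|\ne l$ for all $G_1\in\cG_1$ and $G_2\in\cG_2$, then $|\cG_1||\cG_2|\le(4-\epsilon_0)^N$.
\end{lem}

\begin{lem}\label{lem:middle}
There is $\gamma\in(0,1)$ such that, for all large even $N$, every affine subspace of $\F^N$ of codimension at most $\gamma N$ contains a vector of weight $N/2$ or $N/2+1$.
\end{lem}
\begin{IEEEproof}
Let the affine subspace be $y+V$. Let $w_1$ and $w_2$ be the most frequent weights in $y+V$ and in $V$, and let $\cG_1$ and $\cG_2$ be the supports of the corresponding vectors. Each family has at least $2^{(1-\gamma)N}/(N+1)$ members. For a small enough constant $\gamma$ and large $N$, it follows that $|\cG_1||\cG_2|>(4-\epsilon_0)^N$. Since $|\cG_i|\le\binom N{w_i}$, it also follows that $|w_i-N/2|\le N/16$.

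Choose $j\in\{N/2,N/2+1\}$ with the parity of $w_1+w_2$, and put $l=(w_1+w_2-j)/2$. Then $3N/16-1/2\le l\le5N/16$. By Lemma~\ref{lem:FR}, some member of $\cG_1$ meets some member of $\cG_2$ in exactly $l$ points. The sum of these two vectors lies in $y+V$ and has weight $j$.
\end{IEEEproof}

\begin{lem}\label{lem:disperse}
For every $\delta\in(0,1/2]$ there is $C$ such that, for all large $k$, some distribution $\mu$ on $\F^{2k}$ has support of size at most $k^C$, and $Z_\mu$ meets every affine subspace of dimension $D=\lceil\delta k\rceil$.
\end{lem}
\begin{IEEEproof}
Put $N=2\lfloor D/4\rfloor$ and $c=\lceil\gamma N\rceil$. Then $N\le D/2$, and $c\ge\gamma\delta k/3$ for large $k$. Fix an integer $L>12/(\gamma\delta)$, and choose linear maps $\pi_1,\dots,\pi_L:\F^{2k}\to\F^N$ independently and uniformly.

Let $V$ be a linear subspace of dimension $D$. If $\pi_i(V)$ has codimension at least $c$, then some $c$ independent linear forms on $\F^N$ vanish on it. This has probability at most $2^{cN}2^{-cD}\le2^{-cD/2}$. There are at most $2^{2kD}$ choices of $V$, and $Lc/2>2k$. So we can fix the maps such that, for every $V$, some $\pi_i(V)$ has codimension less than $\gamma N$.

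Let $\mu$ be the convolution of the $2L$ distributions of Example~\ref{ex:weight} given by $\pi=\pi_i$ and $j\in\{N/2,N/2+1\}$. Its support has at most $(N+1)^{2L}\le k^{2L}$ points, and
\[
\hat\mu(z)=\prod_{i=1}^L\Bigl(1-\frac{|\pi_i(z)|}{N/2}\Bigr)\Bigl(1-\frac{|\pi_i(z)|}{N/2+1}\Bigr).
\]
Given $z_0+V$, apply Lemma~\ref{lem:middle} to an image $\pi_i(z_0+V)$ of codimension less than $\gamma N$. This gives a point of $z_0+V$ at which a factor vanishes.
\end{IEEEproof}

\section{Error Detection at Rate One}

A single code $Q_\mu$ does not give the separation we want, since a competitor could store a qubit in the key register. We therefore use two copies, and allow arbitrary errors on either one. A qubit cannot be stored in both key registers at once.

\begin{thm}\label{thm:detect}
Fix $\delta\in(0,1/2]$. For all large even $n$ there is a set $\cE\subseteq\F^{2n}$ with the following properties.
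\begin{enumerate}
\item Some code of redundancy $O_\delta(\log n)$ has $PE_zP=0$ for all $z\in\cE$.
\item $|\cE\cap\cL(S)|\ge2^{(1-\delta)n}$ for every $S\in\cS_n$.
\end{enumerate}
In particular, no Boolean function code with $M\ge2$ detects $\cE$.
\end{thm}
\begin{IEEEproof}
With $C$ from Lemma~\ref{lem:disperse}, put $a=\lceil C\log n\rceil$ and $k=n/2-a$, and let $\mu$ and $D$ be as in that lemma. Divide the qubits into key registers $A_1,A_2$ of size $a$ and data registers $B_1,B_2$ of size $k$. Define
\[
\cE=\{z:\ z|_{A_i}=0\text{ and }z|_{B_i}\in Z_\mu\text{ for some }i\}.
\]
The code $Q_\mu\otimes Q_\mu$ has redundancy $2a$. For $z\in\cE$, the $i$th tensor factor of $PE_zP$ vanishes by Theorem~\ref{thm:key}. This proves 1).

Let $S\in\cS_n$, and apply Lemma~\ref{lem:clean} to the space $U$ of vectors that vanish on $A_1$. The vectors of $U^\perp$ are supported on $A_1$, so they vanish on $A_2$. In either case there are $i\in\{1,2\}$ and $z_0\in\cL(S)$ with $z_0|_{A_i}=0$.

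The vectors of $S$ that vanish on $B_i$ form an isotropic subspace on $n-k$ qubits, which has dimension at most $n-k$. Hence the restriction of $S$ to $B_i$ has dimension at least $k-1$. Let $S_0$ consist of the vectors of $S$ that vanish on $A_i$. It has codimension at most $2a$ in $S$, so its restriction to $B_i$ has dimension at least $k-1-2a$. For large $n$ this is at least $D$.

The restriction of $z_0+S_0$ to $B_i$ is therefore a disjoint union of affine subspaces of dimension $D$, each of which meets $Z_\mu$. The fibres of the restriction map have equal size, so at least a fraction $2^{-D}$ of $z_0+S_0$ lies in $\cE$. Since $z_0+S_0\subseteq\cL(S)$ and $D\le\delta n/2+1$, we obtain
\[
|\cE\cap\cL(S)|\ge2^{n-1-2a-D}\ge2^{(1-\delta)n}
\]
for large $n$. The last assertion follows from Lemma~\ref{lem:reduce}.
\end{IEEEproof}

\section{Error Correction at Rate One Half}

For correction, the set to be detected is a sumset $\cA+\cA$. The Gilbert-Varshamov argument then limits the possible gap.

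\begin{lem}\label{lem:GV}
Suppose that a code of redundancy $r\le n/2$ is non-degenerate for $\cA$. Then an additive code of redundancy at most $2r$ corrects $\cA$.
\end{lem}
\begin{IEEEproof}
Put $t=\lfloor2r\rfloor$. The Hamming bound gives $|\cA|\le2^r$, so $\cA+\cA$ has fewer than $2^{2r-1}<2^t$ nonzero elements. Choose an isotropic subspace $S$ of dimension $t$ uniformly. The symplectic group is transitive on nonzero vectors, so each of them lies in $S^\perp$ with probability at most $2^{-t}$. Hence, for some $S$, no nonzero element of $\cA+\cA$ lies in $S^\perp$.
\end{IEEEproof}

Thus a non-degenerate code with $M\ge2^{(n+1)/2}$ always implies an additive code with $M\ge2$. We now show that this threshold, and with it the factor two in Lemma~\ref{lem:GV}, is asymptotically exact, even when all Boolean function codes are allowed.

\begin{thm}\label{thm:correct}
Fix $\epsilon\in(0,1/2)$. For all large $n$ there is a set $\cA\subseteq\F^{2n}$ with the following properties.
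\begin{enumerate}
\item Some code with $M\ge2^{(1/2-\epsilon)n}$ is non-degenerate for $\cA$, and $M|\cA|\ge2^{n-O_\epsilon(\log n)}$.
\item No Boolean function code with $M\ge2$ corrects $\cA$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Let $m$ be the largest even integer not exceeding $(1-\epsilon)n/2$, and put $s=n-m$. Then $s-m\ge\epsilon n$. Let $\cE\subseteq\F^{2m}$ and the code $Q_0$ be given by Theorem~\ref{thm:detect} for length $m$ and $\delta=\epsilon$. Call the other $s$ qubits \emph{flags}. For $b\in\F^s$ and $z\in\F^{2m}$, write $[b,z]$ for the error $X^{b_1}\otimes\dots\otimes X^{b_s}\otimes E_z$.

For each $b\in\F^s$ choose $t_b,e_b\in\F^{2m}$, all independently and uniformly, and let
\[
\cA=\{[b,t_b]:b\in\F^s\}\cup\{[b,t_b+e_b]:e_b\in\cE\}.
\]
The sum of two distinct elements of $\cA$ either flips a flag or has the form $[0,e]$ with $e\in\cE$. So the code $\ket{0\cdots0}\otimes Q_0$ is non-degenerate for $\cA$. Its dimension is $2^{m-O_\epsilon(\log n)}$, and $|\cA|\ge2^s$. This proves 1) for every outcome of the random choices.

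For 2), put $J=3n^2$. We first fix a partition of $\F^s$ into $J$ classes such that, for every $g\ne0$, each class contains at least $2^{s-2}/J^2$ of the pairs $\{b,b+g\}$. A uniformly random partition has this property for large $n$. Indeed, the $2^{s-1}$ pairs are disjoint, so by the Chernoff bound a given class and a given $g$ fail with probability at most $\exp(-2^{s-4}/J^2)$, and there are fewer than $J2^s$ such events.

Fix $S\in\cS_n$. We claim that
\begin{equation}\label{eq:miss}
\Pr\bigl[(\cA+\cA)\cap\cL(S)=\emptyset\bigr]\le2^{-J}.
\end{equation}
Let $U$ be the space of all $[b,z]$, and put $V=U\cap S^\perp$. Since $U$ has codimension $s$, we have $\dim V\ge m+1$. The dual $U^\perp$ consists of the vectors $[b,0]$ and is contained in $U$. Hence $V\not\subseteq S$ by Lemma~\ref{lem:clean}. There are two cases.

\emph{Case 1: every $[b,z]\in V$ has $b=0$.} Regard $V$ as a subspace of $\F^{2m}$, and let $S'=V\cap S$. This subspace has codimension at most $2$ in $V$, so $\dim S'\ge m-1$. It is orthogonal to $V$, so $\dim S'+\dim V\le2m$. It follows that $S'\in\cS_m$ and that $V$ is its dual in $\F^{2m}$. Thus $[0,z]\in\cL(S)$ whenever $z\in\cL(S')$.

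By Theorem~\ref{thm:detect}, each $e_b$ lies in $\cE\cap\cL(S')$ with probability at least $2^{-(1+\epsilon)m}$, and then $[0,e_b]\in(\cA+\cA)\cap\cL(S)$. The probability that this happens for no $b$ is at most
\[
\exp\bigl(-2^{s-(1+\epsilon)m}\bigr)\le\exp\bigl(-2^{\epsilon n/2}\bigr)\le2^{-J}.
\]

\emph{Case 2: some $[b,z]\in V$ has $b\ne0$.} Let
\[
\Lambda=\{[b,z]\in V\setminus S:b\ne0\}\subseteq\cL(S).
\]
This is the complement in $V$ of a union of two proper subspaces, so $|\Lambda|\ge|V|/4\ge2^{m-1}$. For one class of the partition, let $Y$ count the unordered pairs $\{b,b'\}$ in the class with $[b+b',t_b+t_{b'}]\in\Lambda$. For large $n$,
\[
\mathbb{E}Y\ge\frac{2^{s-2}}{J^2}\,|\Lambda|\,2^{-2m}\ge\frac{2^{\epsilon n-3}}{J^2}\ge2 .
\]
The sums $t_b+t_{b'}$ belonging to distinct pairs are pairwise independent. So the variance of $Y$ is at most $\mathbb{E}Y$, and Chebyshev's inequality gives $\Pr[Y=0]\le1/2$. Different classes involve disjoint sets of variables $t_b$. Hence all $J$ classes have $Y=0$ with probability at most $2^{-J}$.

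This proves \eqref{eq:miss}. By \eqref{eq:count}, some choice of $\cA$ makes $\cA+\cA$ meet $\cL(S)$ for every $S\in\cS_n$. Lemma~\ref{lem:reduce} now gives 2).
\end{IEEEproof}

\begin{remark}
Translating $\cA$ does not change $\cA+\cA$, so we may assume that $\cA$ contains the identity error. Theorem~\ref{thm:correct} applies to one use of any Pauli channel whose errors of positive probability form the set $\cA$.
\end{remark}

\section{Erasure Correction}

The error sets above refer to a choice of Pauli operators on each qubit. Erasures do not, so the bounds in this section also hold for all codes obtained from Boolean function codes by single-qubit unitary operators.

\subsection{Erasures of Two Qubits}

For a graph $G$ whose vertices are the qubits, let $\cF_G$ consist of all single qubits and all edges. The complete graph corresponds to minimum distance three. For $\ell$ disjoint blocks of qubits, let $\cF_G^\ell$ consist of the unions of one member of $\cF_G$ from each block.

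\begin{thm}\label{thm:graph}
For infinitely many $n$ there is an explicit graph $G$ on $n$ qubits with the following properties.
\begin{enumerate}
\item An explicit code of redundancy $2\log\log n+O(1)$ corrects the erasures $\cF_G$.
\item For every $\ell\ge1$, a Boolean function code on $n\ell$ qubits that corrects the erasures $\cF_G^\ell$ has redundancy at least $(\ell/11)\log n$.
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Let $p$ be a large prime. Index $k=\frac12\binom{4p}{2p}$ data qubits by the subsets $x$ of $\{1,\dots,4p\}$ that have size $2p$ and contain $1$. Join $x$ and $y$ when $|x\cap y|=p$. Put $a=2\lceil\log4p\rceil$ and add $a+2$ isolated vertices. Then $n=k+a+2$ and $\log n=4p-O(\log p)$.

1) Choose $i,j\in\{1,\dots,4p\}$ independently and uniformly. Let $\mu$ be the distribution of the Pauli operator that applies $X$ to every qubit $x$ with $i\in x$, and $Z$ to every qubit $x$ with $j\in x$. Let $\chi_x(i)$ be $-1$ for $i\in x$ and $1$ otherwise. If $z$ acts as $X^\alpha Z^\beta$ on $x$, as $X^{\alpha'}Z^{\beta'}$ on $y$, and trivially elsewhere, then
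\[
\hat\mu(z)=\mathbb{E}_i\bigl[\chi_x(i)^\beta\chi_y(i)^{\beta'}\bigr]\;
\mathbb{E}_j\bigl[\chi_x(j)^\alpha\chi_y(j)^{\alpha'}\bigr].
\]
Each $\chi_x$ has mean zero, and so has $\chi_x\chi_y$ when $xy$ is an edge. Hence $Z_\mu$ contains all nonzero errors on one data qubit or on an edge.

Take the code $Q_\mu$ of Theorem~\ref{thm:key}, with $a$ key qubits. Encode the key into the isolated vertices by the additive code with stabilizers $X^{\otimes(a+2)}$ and $Z^{\otimes(a+2)}$, which commute because $a$ is even. That code detects every single-qubit error on those vertices, and the encoding commutes with errors on the data. The total redundancy is $a+2$.

2) We use the rank method of Frankl and Wilson \cite{FW} and Haemers \cite{Hae}, as in \cite{BBG}. Over $\mathbb{F}_p$, consider the $k\times k$ matrix
\[
T(x,y)=1-|x\cap y|^{p-1}.
\]
Its diagonal entries are $1$. For distinct non-adjacent $x$ and $y$, the number $|x\cap y|$ lies between $1$ and $2p-1$ and differs from $p$, so $T(x,y)=0$. Each column is a multilinear polynomial of degree less than $p$ in the indicator vector of $x$. Thus $T$ has rank at most
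\[
R=\sum_{i<p}\binom{4p}{i}\le2^{4p\,h(1/4)},
\]
where $h$ is the binary entropy function.

Consider tuples $\mathbf{x}=(x_1,\dots,x_\ell)$ with one data qubit from each block. Call two tuples \emph{confusable} if they are equal or adjacent in every coordinate. A set of pairwise non-confusable tuples indexes an identity submatrix of $T^{\otimes\ell}$, so it has at most $R^\ell$ members.

Let $Q$ be a Boolean function code of redundancy $r$ that corrects $\cF_G^\ell$, and let $z(\mathbf{x})$ be the error that applies $X$ to the qubits of $\mathbf{x}$. By Lemma~\ref{lem:dich}, we can select at least $k^\ell2^{-r}$ tuples whose errors are distinct modulo $S_Q$. If two selected tuples are confusable, then $Q$ detects the sum of their errors. By the same lemma, their spaces $E_{z(\mathbf{x})}Q$ are orthogonal.

By \eqref{eq:shift}, each of these spaces is spanned by a fraction $2^{-r}$ of one fixed orthonormal basis. The selected tuples whose spaces contain a given basis vector are pairwise non-confusable. Averaging over the basis gives $k^\ell2^{-2r}\le R^\ell$. Therefore
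\[
\frac r\ell\ge\frac12\log\frac kR\ge\Bigl(\frac{1-h(1/4)}2-o(1)\Bigr)\log n,
\]
where the error term depends only on $p$. Finally, $(1-h(1/4))/2>0.094>1/11$.
\end{IEEEproof}

\begin{remark}
The $\ell$th tensor power of the code in 1) corrects $\cF_G^\ell$. So Boolean function codes do not achieve the zero-error quantum capacity of the memoryless channel that erases a random member of $\cF_G$. Up to a constant factor, they need as much redundancy for this channel as they would to correct the erasure of every pair of qubits in each block.
\end{remark}

\subsection{Erasures That No Boolean Function Code Corrects}

Here the Pauli key is distributed among many qubits by a nonlinear rule. The rule is a version of the conditional disclosure protocol for cubic polynomials in \cite{LVW}. The passage from disclosing a classical key to routing a qubit appears in \cite{ABMSV}, and the counting argument is familiar from linear secret sharing.

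Let $\varphi(x)=\sum_{i<j<l}\varphi_{ijl}x_ix_jx_l$ be a cubic form on $\F^m$, with formal gradient $\nabla\varphi$. Expanding one monomial shows that
\begin{equation}\label{eq:cubic}
x\cdot\nabla\varphi(b+x)=x\cdot\nabla\varphi(b)+\varphi(x),
\end{equation}
since each term linear in $b$ occurs twice and $x_ix_jx_l$ occurs three times. For $\omega=(s,b,c,e)$, with $s\in\F$ and $b,c,e\in\F^m$, define the \emph{shares}
\begin{align*}
W_0&=\Bigl(c+\nabla\varphi(b),\ \sum_je_j\Bigr),\\
W_{j,\beta}&=(b_j+\beta s,\ e_j+\beta c_j),\quad 1\le j\le m,\ \beta\in\F .
\end{align*}
Together they form a string $W(\omega)$ of $5m+1$ bits. The \emph{view} of $x\in\F^m$ consists of $W_0$ and the shares $W_{j,x_j}$.

\begin{lem}\label{lem:share}
Let $b,c,e$ be independent and uniform. If $\varphi(x)=0$, the distribution of the view of $x$ does not depend on $s$. If $\varphi(x)=1$, the view determines $s$.
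\end{lem}
\begin{IEEEproof}
The view consists of $b'=b+sx$, $c'=c+\nabla\varphi(b)$, the vector $e'=(e_j+x_jc_j)_j$ and the bit $\sum_je_j$. For fixed $s$ the map $(b,c,e)\mapsto(b',c',e')$ is a bijection, so the latter triple is uniform. By \eqref{eq:cubic}, the remaining bit equals
\[
\sum_je'_j+x\cdot c'+x\cdot\nabla\varphi(b')+s\,\varphi(x).
\]
Both assertions follow.
\end{IEEEproof}

\begin{thm}\label{thm:erase}
For infinitely many $n$ there is a family of erasures on $n$ qubits that is corrected by a code with $\log M=\Omega(n^{1/3})$, and by no Boolean function code with $M\ge2$.
\end{thm}
\begin{IEEEproof}
Encode one qubit into $16m+5$ qubits by
\[
\ket\psi\mapsto2^{-3m-1}\sum_{\omega,\omega'}\ket{\omega,\omega'}\ket{W(\omega),W(\omega')}X^sZ^{s'}\ket\psi,
\]
where $s$ and $s'$ are the first bits of $\omega$ and $\omega'$. Let $T_x$ consist of the last qubit and the qubits holding the two views of $x$. The first register lies outside $T_x$. So the state of $T_x$ is the uniform mixture, over $\omega$ and $\omega'$, of the two classical views together with $X^sZ^{s'}\ket\psi$.

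If $\varphi(x)=0$, this state does not depend on $\psi$, by Lemma~\ref{lem:share}. Every operator on $T_x$ then has constant expectation on the code, and the erasure of $T_x$ is corrected. If $\varphi(x)=1$, the views reveal $s$ and $s'$. Then $\psi$ can be recovered from $T_x$, and the erasure of its complement is corrected.

Take $\ell=\lfloor\sqrt m/100\rfloor$ copies of this code, so that $n=\ell(16m+5)$ and $\log M=\ell=\Omega(n^{1/3})$. Let $T_x$ now denote the union of the corresponding sets in all copies; it does not depend on $\varphi$. The code corrects the family $\cF_\varphi$ that contains $T_x$ when $\varphi(x)=0$, and the complement of $T_x$ when $\varphi(x)=1$.

Suppose that every $\cF_\varphi$ is corrected by a Boolean function code with $M\ge2$. Lemma~\ref{lem:reduce} gives $S_\varphi\in\cS_n$ with no logical error supported inside a member of $\cF_\varphi$. Two distinct forms differ at some $x$. By Lemma~\ref{lem:clean}, every $S\in\cS_n$ has a logical error supported on $T_x$ or on its complement. Hence the spaces $S_\varphi$ are distinct, and \eqref{eq:count} gives $\binom m3\le2n^2$. This is false for large $m$, since $2n^2<0.06\,m^3$.
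\end{IEEEproof}

\section{Operator Quantum Error Correction}

In operator quantum error correction \cite{KLP}, the code space factors as $A\otimes B$, and an error $E$ is detected when $PEP$ has the form $I_A\otimes g_E$. For any unit vector $\ket\phi\in B$, the subspace $A\otimes\ket\phi$ then detects $E$ in the sense of Section II. For a stabilizer operator code \cite{Pou}, such as those built in \cite{AC}, we may take $\ket\phi$ to be a joint eigenvector of a maximal commuting set of gauge operators. The subspace is then an additive code of dimension $\dim A$. Consequently, the bounds of Theorems~\ref{thm:detect}--\ref{thm:erase} hold for stabilizer operator codes as well, with $M=\dim A$.

\section{Conclusion}

Boolean functions do not capture the power of quantum codes against Pauli noise. They can give no code at all when the errors can be detected at rate tending to one, or corrected at rate close to one half, and the latter threshold is exact for non-degenerate codes. They can also need exponentially more redundancy for erasures of two qubits. The better codes in these results correspond to functions whose values are non-commuting projections.

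Theorems~\ref{thm:detect}, \ref{thm:correct} and \ref{thm:erase} concern a single block, and their error sets are found by random choice or by counting. Theorem~\ref{thm:graph} is explicit and holds at every block length. We leave open whether there are qubit parameters $((n,M,d))$ attained by some code but by no Boolean function code.

\end{document}
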